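\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\argmin}{argmin}

\title{Asynchronous ADMM for Nonconvex Problems under Arbitrary Delays:\\
The Order of the Delay-Free Penalty Threshold}
\author{Claude}
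\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the asynchronous distributed alternating direction method of multipliers
(ADMM) for minimizing a sum of $N$ possibly nonconvex functions with $L$-Lipschitz
gradients and a nonsmooth weakly convex regularizer. The known guarantee for this
method requires bounded delays and a proximal parameter $\gamma$ that grows
quadratically with the bound. We show that both requirements can be removed. If the
penalty parameter exceeds an explicit threshold that does not involve the delays,
then the optimality residual tends to zero on every schedule in which each worker
reports infinitely often, even with $\gamma=0$. The proof uses a potential function
defined by a maximum over probability distributions on the iterates of an epoch.
Bounded sequences converge when the objective is a Kurdyka--{\L}ojasiewicz function,
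and a suitable initialization gives a complexity bound with constants independent
of the schedule. For convex regularizers our threshold has order
$N^2L+\sqrt{NL\gamma}$, and we prove that this order is optimal. The same results
hold for the delay-tolerant proximal gradient method DAve-PG, whose delay-free
step-size on nonconvex problems therefore has order exactly $1/(N^2L)$.
\end{abstract}

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{prob}
\min_{x\in\R^n}\ \Phi(x):=\sum_{i=1}^N f_i(x)+h(x),
\end{equation}
where $N\ge2$ and
\begin{itemize}
\item each $f_i:\R^n\to\R$ is possibly \emph{nonconvex} and has an $L$-Lipschitz
gradient, with $L>0$;
\item $h:\R^n\to\R\cup\{\infty\}$ is proper, closed and possibly \emph{nonsmooth};
\item $\Phi$ is bounded below, and $\Phi+\frac\mu2\|\cdot\|^2$ is convex for some
$\mu\ge0$.
\end{itemize}
If $h$ is convex, for instance a norm or the indicator function of a closed convex
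set, then one can take $\mu=NL$. Weakly convex regularizers, such as the smoothly
clipped absolute deviation and the minimax concave penalty, are covered by a larger
$\mu$. We assume no similarity between the functions $f_i$.

In distributed learning and signal processing, $f_i$ is the loss on the data held
by the $i$th \emph{worker}, and a \emph{master} coordinates the workers. A standard
method in this setting is the consensus form of the alternating direction method of
multipliers (ADMM) \cite{Boyd}. For convex $h$, it converges on nonconvex problems
once the penalty parameter $\rho$ exceeds a constant multiple of $L$ \cite{HLR}.
However, each of its iterations waits for the slowest worker. Zhang and Kwok
\cite{ZK} therefore proposed an asynchronous version, in which the master acts on
the messages that have arrived and replies only to their senders. Their analysis
concerns convex problems with bounded delays and random arrivals.

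The basic deterministic result for this method is due to Chang, Hong, Liao and Wang
\cite[Theorem~1]{CHLW}, who added a proximal term with weight $\gamma$ to the
master's subproblem. Suppose that every worker reports at least once in any $\tau$
consecutive iterations, that fewer than $S$ workers report at a time, and that $h$
is convex with compact domain. They showed that cluster points are stationary if
$\rho$ exceeds a threshold depending on $L$ and
\begin{equation}\label{chang}
\gamma>\tfrac12\bigl(S(1+\rho^2)(\tau-1)^2-N\rho\bigr).
\end{equation}
Thus $\tau$ must be known in advance and enforced by waiting, and the master's
step-size shrinks like $\tau^{-2}$. The discussion in \cite[Section~III-A]{CHLW}
regards the proximal term as crucial and unbounded delays as a threat to
convergence. Other asynchronous variants of the ADMM, including nonconvex ones,
have also been analyzed under delay bounds; see \cite{Hong,KJR,GHT,Wei}.

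For \emph{convex} problems, parameters that do not depend on the delays are
available. Mishchenko, Iutzeler and Malick \cite{MIM} proved that their method
DAve-PG, which can be viewed as a linearized asynchronous ADMM, converges under
arbitrary delays with a step-size of order $1/L$, whatever the number of workers.
Related results, including one for a variant of the ADMM, appear in
\cite{CIMR,WLMJ1,WLMJ2}. These proofs show that a distance to a solution does not
increase, which is false without convexity. Nonconvex results with unbounded delays
are known for coordinate methods whose step-sizes depend on the observed delays or
their distribution \cite{PXYY,SHY}, and for asynchronous stochastic gradient
descent \cite{KSJ,MBEW,pure}. They do not apply to the ADMM or to DAve-PG. To our
knowledge, it has remained open whether either method converges on nonconvex
problems with fixed parameters chosen independently of the delays, and if so, how
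these parameters must scale.

We answer both questions. Our results are the following.
\begin{enumerate}
\item If $\rho^2\ge80(\mu+\sqrt N L)(N\rho+\gamma)$, then the optimality residual
of the asynchronous ADMM tends to zero and every cluster point is stationary
(Theorem~\ref{thm:sub}). The value $\gamma=0$ is allowed, and the only assumption
on the schedule is that each worker reports infinitely often.
\item A bounded sequence converges as a whole if $\Phi$ is a
Kurdyka--{\L}ojasiewicz function (Theorem~\ref{thm:KL}). With a suitable
initialization, the smallest squared stationarity measure up to the $J$th epoch is
$O(1/J)$, with a constant independent of the schedule
(Proposition~\ref{prop:init}).
\item For convex $h$ and $N\ge6$, the penalty parameter needed for convergence
under all schedules has order exactly $N^2L+\sqrt{NL\gamma}$
(Corollary~\ref{cor:order}). In particular, a large proximal parameter, which is
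the remedy for delays in \eqref{chang}, \emph{raises} the delay-free threshold.
\item All of this holds for DAve-PG as well. Its delay-free step-size drops from
order $1/L$ on convex problems to order $1/(N^2L)$ on nonconvex ones.
\end{enumerate}

Our analysis uses several known ideas. The epochs are those of \cite{MIM}. As in
\cite{HLR,LP}, the change in the multipliers is bounded by the change in the primal
variables. Following Yang, Pong and Chen \cite{YPC}, we absorb the resulting
recursion by adding a multiple of the squared constraint residual to the potential
function. Reading delayed averaging as a Markov chain that runs backward in time is
classical in the study of agreement algorithms \cite{BT}, and we use a variance
inequality for such chains from \cite{SV}. The new ingredients are a mixing
estimate that holds for every schedule with the right dependence on $N$, and a
potential function that converts this estimate into descent.

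Section~\ref{sec:pre} collects notation and background, and Section~\ref{sec:alg}
states the method. Section~\ref{sec:conv} contains the convergence analysis and
Section~\ref{sec:sharp} the matching lower bound. Section~\ref{sec:end} lists some
remaining questions.

\section{Notation and preliminaries}\label{sec:pre}

We write $\|\cdot\|$ for the Euclidean norm, $[N]:=\{1,\dots,N\}$, and
$\delta_\Omega$ for the indicator function of a set $\Omega$. For a real function
$F$ on a finite set, $\osc F:=\max F-\min F$. For a random vector $Z$, we set
$\sd(Z):=(\E\|Z-\E Z\|^2)^{1/2}$. This is a seminorm, and
$\sd(Z)^2\le\E\|Z\|^2$. Probability serves only as a tool in the proofs; all
results are deterministic.

The limiting subdifferential \cite[Definition~8.3]{RW} is denoted by $\partial$.
For problem \eqref{prob}, we have $\partial\Phi=\sum_i\nabla f_i+\partial h$
\cite[Exercise~8.8]{RW}. Since $\Phi+\frac\mu2\|\cdot\|^2$ is convex,
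$g\in\partial\Phi(z)$ holds if and only if $z\in\dom\Phi$ and
\begin{equation}\label{weak}
\Phi(x)\ge\Phi(z)+\langle g,x-z\rangle-\frac\mu2\|x-z\|^2
\quad\text{for all }x\in\R^n .
\end{equation}
We call $z$ a \emph{stationary point} of \eqref{prob} if $0\in\partial\Phi(z)$.

For $\eta>0$, let $\Xi_\eta$ be the set of continuous concave functions
$\varphi:[0,\eta)\to[0,\infty)$ that vanish at $0$ and have a continuous positive
derivative on $(0,\eta)$.

\begin{definition}[\textbf{KL function}]
A proper closed function $\Phi$ is a \emph{Kurdyka--{\L}ojasiewicz (KL) function}
if each $\bar z\in\dom\partial\Phi$ admits $\eta>0$ and $\varphi\in\Xi_\eta$ such
that
\begin{equation}\label{KL}
\varphi'\bigl(\Phi(z)-\Phi(\bar z)\bigr)\dist(0,\partial\Phi(z))\ge1
\end{equation}
for all $z$ near $\bar z$ with $0<\Phi(z)-\Phi(\bar z)<\eta$.
\end{definition}

Proper closed semialgebraic functions are KL functions; see \cite{ABS,BST} for
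more examples. We need the following result, which is \cite[Lemma~6]{BST}.

\begin{proposition}[\textbf{Uniformized KL property}]\label{prop:uni}
Let $\Phi$ be a KL function that equals a constant $\Phi^*$ on a compact set
$\Gamma\subseteq\dom\partial\Phi$. Then there are $\epsilon,\eta>0$ and
$\varphi\in\Xi_\eta$ such that
$\varphi'(\Phi(z)-\Phi^*)\dist(0,\partial\Phi(z))\ge1$ whenever
$\dist(z,\Gamma)<\epsilon$ and $0<\Phi(z)-\Phi^*<\eta$.
\end{proposition}

\section{Asynchronous alternating direction method of multipliers}\label{sec:alg}

The method is based on the reformulation of \eqref{prob} as
\begin{equation}\label{cons}
\min_{x_1,\dots,x_N,z}\ \sum_{i=1}^Nf_i(x_i)+h(z)
\quad\text{s.t.}\quad x_i=z,\ \ i\in[N].
\end{equation}
Let $\lambda_i$ be the multiplier of the $i$th constraint, and let $y_i$ be the
last value of $z$ that worker $i$ has received. We count the iterations of the
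master. The nonempty set $A_t\subseteq[N]$ consists of the workers whose results
arrive at iteration $t$, and $\{A_t\}_{t\ge1}$ is called the \emph{schedule}.

\begin{center}
\fbox{\parbox{0.94\textwidth}{
\textbf{Algorithm 1}\quad Asynchronous ADMM for \eqref{cons}

\smallskip
\textbf{Input:} $\rho>0$, $\gamma\ge0$, $z^0$, and $(x_i^0,\lambda_i^0)$ for
$i\in[N]$. Set $y_i^0=z^0$.

\smallskip
\textbf{For} $t=1,2,\dots$

\smallskip
\textbf{Step 1.} Each worker $i\in A_t$ delivers
\begin{equation}\label{exact}
\begin{aligned}
x_i^t&=\argmin_x\Bigl\{f_i(x)+\langle\lambda_i^{t-1},x\rangle
+\frac\rho2\|x-y_i^{t-1}\|^2\Bigr\},\\
\lambda_i^t&=\lambda_i^{t-1}+\rho(x_i^t-y_i^{t-1}).
\end{aligned}
\end{equation}
For $i\notin A_t$, set $(x_i^t,\lambda_i^t)=(x_i^{t-1},\lambda_i^{t-1})$.

\smallskip
\textbf{Step 2.} The master computes
\begin{equation}\label{master}
z^t=\argmin_z\Bigl\{h(z)+\sum_{i=1}^N\Bigl(\frac\rho2\|x_i^t-z\|^2
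-\langle\lambda_i^t,z\rangle\Bigr)+\frac\gamma2\|z-z^{t-1}\|^2\Bigr\}.
\end{equation}
\textbf{Step 3.} Set $y_i^t=z^t$ for $i\in A_t$, and $y_i^t=y_i^{t-1}$ for
$i\notin A_t$.
}}
\end{center}

This is the method of \cite[Section~III]{CHLW} without the rule that makes the
master wait for late workers. We also allow the \emph{linearized rule}, in which
all workers replace \eqref{exact} by
\begin{equation}\label{lin}
x_i^t=y_i^{t-1},\qquad \lambda_i^t=-\nabla f_i(x_i^t).
\end{equation}
With \eqref{lin}, $\gamma=0$ and $|A_t|=1$, Algorithm~1 is DAve-PG
\cite[Section~2.4]{MIM} with the common step-size $1/\rho$, applied to $\Phi/N$.
Our results hold for both rules.

We now describe the delays. Put $A_0:=[N]$, and call $t\ge0$ a \emph{contact} of
worker $i$ if $i\in A_t$. We always assume that every worker has infinitely many
contacts. Let $a_i(t)$ be the last contact of worker $i$ in $[0,t]$. If
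$a_i(t)\ge1$, let $b_i(t)$ be the contact before it. Then $(x_i^t,\lambda_i^t)$ was
computed from $z^{b_i(t)}$. To treat the proximal term in the same way, we set
$b_0(t):=t-1$ and
\[
M:=N+\frac\gamma\rho,\qquad w_0:=\frac{M-N}{M},\qquad w_1=\dots=w_N:=\frac1M .
\]
These weights sum to one. We call $b_0(t),\dots,b_N(t)$ the \emph{parents} of $t$.
They are all smaller than $t$, and each $b_i$ is nondecreasing.

As in \cite{MIM}, let $t_0:=0$, and let $t_{j+1}$ be the first time $t$ such that
every worker has at least two contacts in $[t_j,t]$. The $j$th \emph{epoch} is
$B_j:=\{t_j,\dots,t_{j+1}-1\}$. For $j\ge1$ and $t\in B_j$, this definition gives
\begin{equation}\label{epoch}
b_i(t)\in B_{j-1}\cup B_j\ \text{ for all }i\in\{0,\dots,N\},\qquad
b_i(t)\in B_{j-1}\ \text{ for some }i\in[N].
\end{equation}
If every worker reports in any $\tau$ consecutive iterations, then
$|B_j|\le2\tau-1$. In general, the lengths of the epochs are arbitrary.

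\section{Convergence analysis}\label{sec:conv}

Throughout this section we set $\ell:=\mu+\sqrt N L$. Our standing assumption is
the following.

\begin{assumption}\label{ass}
\leavevmode
\begin{itemize}
\item[(a1)] The functions $f_i$ and $h$ satisfy the conditions listed after
\eqref{prob}.
\item[(a2)] Every worker belongs to infinitely many of the sets $A_t$.
\item[(a3)] $\rho\ge80M\ell$; equivalently, $\rho^2\ge80\ell(N\rho+\gamma)$.
\end{itemize}
\end{assumption}

\begin{remark}[\textbf{On Assumption~\ref{ass}}]
Condition (a3) does not involve the schedule, and for each $\gamma\ge0$ it holds
for all large $\rho$. It gives $L/\rho\le1/(80M)\le1/160$ and
$N\rho+\gamma>\mu+NL$. Since $h+\frac{\mu+NL}2\|\cdot\|^2$ is convex, the
subproblems \eqref{exact} and \eqref{master} are strongly convex, and the algorithm
is well defined. Our arguments apply to each run separately, so the schedule may
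depend on the iterates.
\end{remark}

Let $t\ge t_1$, and let $u_i^t:=x_i^t-z^{b_i(t)}$ be the constraint residual as
seen by worker $i$. The optimality conditions of the subproblems give, under
either rule,
\begin{align}
\lambda_i^t&=-\nabla f_i(x_i^t),\qquad i\in[N],\label{opt1}\\
0&\in\partial h(z^t)-\sum_{i=1}^N\lambda_i^t+\rho M r^t-\rho\sum_{i=1}^Nu_i^t,
\label{opt2}
\end{align}
where $r^t$ is the first of the three quantities
\[
r^t:=z^t-\sum_{i=0}^Nw_iz^{b_i(t)},\qquad
D^t:=\sum_{i=0}^Nw_i\|z^t-z^{b_i(t)}\|^2,\qquad
U^t:=\sum_{i=1}^N\|u_i^t\|^2 .
\]
For $i\in A_t$, let $t^+$ be the next contact of worker $i$, and let
$p_i^t:=u_i^{t^+}=x_i^{t^+}-z^t$ be the residual that this worker will compute from
$z^t$. Thus $u_i^t=p_i^{b_i(t)}$ for $t\ge t_2$. We attach to iteration $t$ the
value
\[
\psi^t:=\Phi(z^t)+5N\rho P^t,\qquad\text{where}\quad
P^t:=\sum_{i\in A_t}\|p_i^t\|^2 .
\]
The analysis rests on the potential function
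\begin{equation}\label{Theta}
\Theta_j:=\max_{X}\ \bigl\{\E\,\psi^X+\ell\,\sd(z^X)^2\bigr\},\qquad j\ge1,
\end{equation}
where $X$ ranges over the random variables with values in $B_j$. The maximum is
attained, because the expression is continuous in the law of $X$. Taking $X$
constant shows that
\begin{equation}\label{below}
\inf\Phi\le\Phi(z^t)\le\psi^t\le\Theta_j\qquad\text{for all }t\in B_j .
\end{equation}

Our first lemma compares an iteration with its parents.

\begin{lemma}\label{lem:one}
Suppose that Assumption~\ref{ass} holds. For $t\ge t_1$, there is a vector $e^t$
such that
\begin{equation}\label{sub}
g^t:=e^t-\rho Mr^t\in\partial\Phi(z^t),\qquad
\|e^t\|^2\le2NML^2D^t+3N\rho^2U^t,
\end{equation}
and we have
\begin{equation}\label{Pbound}
P^t\le\frac{3L^2}{\rho^2}\,(MD^t+U^t).
\end{equation}
Moreover, for $t\ge t_2$,
\begin{equation}\label{one}
\psi^t\le\sum_{i=0}^Nw_i\psi^{b_i(t)}-\frac{3\rho M}4\|r^t\|^2+\frac\ell2D^t
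-\frac{N\rho}MU^t .
\end{equation}
\end{lemma}

\begin{proof}
Set $e^t:=\sum_{i=1}^N\bigl(\nabla f_i(z^t)-\nabla f_i(x_i^t)+\rho u_i^t\bigr)$.
The inclusion in \eqref{sub} follows from \eqref{opt1} and \eqref{opt2}. Also,
\[
\|e^t\|\le\sum_{i=1}^N\bigl(L\|z^t-z^{b_i(t)}\|+(\rho+L)\|u_i^t\|\bigr),
\qquad \sum_{i=1}^N\|z^t-z^{b_i(t)}\|^2\le MD^t .
\]
The Cauchy--Schwarz inequality and $2(\rho+L)^2\le3\rho^2$ give the bound in
\eqref{sub}.

Under rule \eqref{lin} we have $P^t=0$. Under rule \eqref{exact}, for $i\in A_t$,
\[
\rho\|p_i^t\|=\|\lambda_i^{t^+}-\lambda_i^t\|\le L\|x_i^{t^+}-x_i^t\|
\le L\bigl(\|p_i^t\|+\|z^t-z^{b_i(t)}\|+\|u_i^t\|\bigr).
\]
We move $L\|p_i^t\|$ to the left, square, and sum over $i\in A_t$. Since
$2/(\rho-L)^2\le3/\rho^2$, this proves \eqref{Pbound}.

Now let $t\ge t_2$. We apply \eqref{weak} at $z^t$ with $x=z^{b_i(t)}$ and average
with the weights $w_i$. Since $P^{b_i(t)}\ge\|u_i^t\|^2$ for $i\in[N]$, we obtain
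\[
\sum_{i=0}^Nw_i\psi^{b_i(t)}\ge\Phi(z^t)+\rho M\|r^t\|^2-\langle e^t,r^t\rangle
-\frac\mu2D^t+\frac{5N\rho}MU^t .
\]
We use $\langle e^t,r^t\rangle\le\frac{\rho M}4\|r^t\|^2+\frac1{\rho M}\|e^t\|^2$,
together with \eqref{sub} and \eqref{Pbound}, to get
\begin{align*}
\psi^t-\sum_{i=0}^Nw_i\psi^{b_i(t)}\le{}&-\frac{3\rho M}4\|r^t\|^2
+\Bigl(\frac\mu2+\frac{(2+15M)NL^2}{\rho}\Bigr)D^t\\
&+\frac{N\rho}M\Bigl(3+\frac{15ML^2}{\rho^2}-5\Bigr)U^t .
\end{align*}
By (a3), we have $(2+15M)NL^2/\rho\le16MNL^2/\rho\le\sqrt NL/5$ and
$15ML^2/\rho^2\le1$. This gives \eqref{one}.
\end{proof}

The term $D^t$ in \eqref{one} has the wrong sign, and $r^t$ does not control it at
a single iteration: $z^t$ may be the exact average of widely scattered parents. We
therefore sum \eqref{one} along a random line of ancestors.

Fix $j\ge3$ and a random variable $X_0$ with values in $B_j$. Define a Markov chain
by letting $X_{k+1}=b_i(X_k)$ with probability $w_i$, and stop it at the first step
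$T$ with $X_T<t_{j-1}$. The chain decreases strictly, so $T$ is bounded. By
\eqref{epoch}, it passes through $B_{j-1}$ and ends at $Y:=X_T\in B_{j-2}$. Put
\begin{gather*}
Q:=\E\sum_{k<T}\|r^{X_k}\|^2,\qquad \cD:=\E\sum_{k<T}D^{X_k},\qquad
\cU:=\E\sum_{k<T}U^{X_k},\\
v:=\sd(z^{X_0}),\qquad \hat v:=\sd(z^Y),\qquad q:=1-\frac1M .
\end{gather*}
The next lemma uses only the structure of the schedule.

\begin{lemma}\label{lem:chain}
For every schedule satisfying {\rm(a2)}, the following statements hold.
\begin{itemize}
\item[\rm(i)] For $B\in\{B_j,B_{j-1}\}$, we have
$\E\bigl\|\sum_{k:X_k\in B}r^{X_k}\bigr\|^2
\le4M\,\E\sum_{k:X_k\in B}\|r^{X_k}\|^2$.
\item[\rm(ii)] $\sd\bigl(\E[z^Y\mid X_0]\bigr)\le\sqrt q\,\hat v$.
\item[\rm(iii)] With $\varrho:=\sqrt{8MQ}$, we have
\begin{equation}\label{var}
v\le\sqrt q\,\hat v+\varrho,\qquad v^2+\cD\le(\hat v+\varrho)^2+Q .
\end{equation}
\end{itemize}
\end{lemma}

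\begin{proof}
(i) Let $k_0$ be the first step at which the chain is in $B$. Put
$\alpha_k:=\|r^{X_{k_0+k}}\|$ if the chain is still in $B$ at step $k_0+k$, and
$\alpha_k:=0$ otherwise. By \eqref{epoch}, each step leaves $B$ with conditional
probability at least $1/M$. Hence, for $k\le l$, given the history up to step
$k_0+k$, the probability that $\alpha_l\neq0$ is at most $q^{l-k}$. The
Cauchy--Schwarz inequality yields
\[
\E\,\alpha_k\alpha_l\le\bigl(q^{l-k}\,\E\alpha_k^2\bigr)^{1/2}
\bigl(\E\alpha_l^2\bigr)^{1/2}
\le\tfrac12q^{(l-k)/2}\bigl(\E\alpha_k^2+\E\alpha_l^2\bigr).
\]
Summing over all pairs gives
$\E(\sum_k\alpha_k)^2\le\frac{1+\sqrt q}{1-\sqrt q}\sum_k\E\alpha_k^2$, and
$\frac{1+\sqrt q}{1-\sqrt q}=M(1+\sqrt q)^2\le4M$.

(ii) Let $F:B_{j-2}\to\R$, and let $H(t)$ be the expectation of $F(Y)$ for the
chain started at $t\in B_{j-2}\cup B_{j-1}\cup B_j$. Then $\osc H\le\osc F$, and
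\begin{equation}\label{harm}
H(t)=\sum_{i=0}^Nw_iH(b_i(t))\qquad\text{for }t\in B_{j-1}\cup B_j .
\end{equation}
We first show that
\begin{equation}\label{dob}
|H(t)-H(t')|\le q\osc F\qquad\text{for all }t,t'\in B_j .
\end{equation}
We may assume that $t'<t$. Since $F$ can be replaced by $-F$, it suffices to bound
$H(t)-H(t')$ from above. Starting at $t$, move repeatedly to a parent that
maximizes $H$ among the parents of positive weight. By \eqref{harm}, $H$ does not
decrease along this path. Let $m$ be the last point of the path with $m>t'$, and
let $s=b_i(m)\le t'$ be the next one. Then $m\in B_j$ and $s\in B_{j-1}\cup B_j$.

If $s=t'$, then $H(t)\le H(t')$ and we are done. Otherwise $s<t'<m$, which forces
$i\neq0$. The only contacts of worker $i$ in $[s,m]$ are $s$ and $a_i(m)$. There
are two cases.
\begin{itemize}
\item If $t'\ge a_i(m)$, then $a_i(t')=a_i(m)$, and so $b_i(t')=b_i(m)$.
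\item If $t'<a_i(m)$, then $a_i(t')=s=a_i(s)$, and so $b_i(t')=b_i(s)$.
\end{itemize}
In both cases some $t''\in\{m,s\}$ satisfies $H(t'')\ge H(t)$ and shares its $i$th
parent with $t'$. When we subtract \eqref{harm} at $t'$ from \eqref{harm} at $t''$,
the $i$th terms cancel. Hence $H(t)-H(t')\le(1-w_i)\osc F=q\osc F$, which proves
\eqref{dob}.

The passage from oscillation to variance is known (see \cite{SV}), and we include
the argument. Let $\nu$ and $\hat\nu$ be the laws of $X_0$ and $Y$, and consider
functions on their supports. Define $K:L^2(\hat\nu)\to L^2(\nu)$ by
$(KF)(t)=\E[F(Y)\mid X_0=t]$. By \eqref{dob}, $\osc KF\le q\osc F$. The adjoint
$K^*$ is also a conditional expectation, so it does not increase oscillation. The
operator $K^*K$ is self-adjoint and positive semidefinite, and it fixes the
constants. An eigenfunction $F$ with mean zero is not constant, and its eigenvalue
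$\theta$ satisfies $\theta\osc F=\osc K^*KF\le q\osc F$. Therefore
$\|KF\|_{L^2(\nu)}^2\le q\|F\|_{L^2(\hat\nu)}^2$ for all $F$ with mean zero. We
apply this to each coordinate of $z^Y-\E z^Y$ and obtain (ii).

(iii) Let $R:=\sum_{k<T}r^{X_k}$. By (i), $\E\|R\|^2\le8MQ=\varrho^2$. For $k<T$,
put $\xi_k:=z^{X_{k+1}}-z^{X_k}+r^{X_k}$. Given the history up to step $k$, this
vector has mean zero and second moment $D^{X_k}-\|r^{X_k}\|^2$. Moreover,
\begin{equation}\label{mart}
z^Y+R=z^{X_0}+\sum_{k<T}\xi_k .
\end{equation}
Conditioning on $X_0$ gives $z^{X_0}=\E[z^Y\mid X_0]+\E[R\mid X_0]$, and the first
inequality in \eqref{var} follows from (ii). The terms on the right of
\eqref{mart} are uncorrelated, so
$v^2+\cD-Q=\sd(z^Y+R)^2\le(\hat v+\varrho)^2$.
\end{proof}

We can now show that the potential function decreases over any two epochs.

\begin{lemma}\label{lem:dec}
Suppose that Assumption~\ref{ass} holds, let $j\ge3$, and let $X_0$ attain the
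maximum in \eqref{Theta}. Then
\begin{equation}\label{dec}
\Delta_j:=\Theta_{j-2}-\Theta_j\ \ge\ \frac{\rho M}4Q+\frac\ell{4M}\hat v^2
+\frac{N\rho}M\,\cU\ \ge\ 0 .
\end{equation}
Moreover,
\begin{equation}\label{dec2}
v^2+\cD\le\frac{9M}\ell\Delta_j,\qquad \E\|g^{X_0}\|^2\le15\rho M\Delta_j .
\end{equation}
\end{lemma}

\begin{proof}
Summing \eqref{one} along the chain and taking expectations, we get
\begin{equation}\label{sum}
\Theta_j=\E\,\psi^{X_0}+\ell v^2\le\E\,\psi^Y-\frac{3\rho M}4Q
-\frac{N\rho}M\,\cU+\frac\ell2(\cD+2v^2).
\end{equation}
Next we use \eqref{var}, the inequality
$4\hat v\varrho\le\frac1{2M}\hat v^2+8M\varrho^2$, and $\varrho^2=8MQ$:
\begin{align*}
\cD+2v^2&\le(\hat v+\varrho)^2+Q+(\sqrt q\,\hat v+\varrho)^2
\le\Bigl(2-\frac1M\Bigr)\hat v^2+4\hat v\varrho+2\varrho^2+Q\\
&\le\Bigl(2-\frac1{2M}\Bigr)\hat v^2+(8M+1)^2Q .
\end{align*}
Since $M\ge2$, condition (a3) gives
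$\frac\ell2(8M+1)^2\le40\ell M^2\le\frac{\rho M}2$. Also,
$\E\,\psi^Y+\ell\hat v^2\le\Theta_{j-2}$, because $Y$ takes values in $B_{j-2}$.
Inserting these bounds into \eqref{sum} proves \eqref{dec}.

By \eqref{var}, \eqref{dec} and (a3),
\[
v^2+\cD\le2\hat v^2+17MQ\le\Bigl(\frac{8M}\ell+\frac{68}\rho\Bigr)\Delta_j
\le\frac{9M}\ell\Delta_j .
\]
Finally, by \eqref{sub} and $NL^2\le\ell^2$,
\[
\E\|g^{X_0}\|^2\le2\rho^2M^2Q+4NML^2\cD+6N\rho^2\cU
\le\bigl(8\rho M+36\ell M^2+6\rho M\bigr)\Delta_j\le15\rho M\Delta_j .\qedhere
\]
\end{proof}

The chain visits some iterations of a long epoch with very small probability.
Nevertheless, the maximum in \eqref{Theta} allows us to control all of them. From
now on, $C$ denotes positive constants that depend only on $N,L,\mu,\rho,\gamma$
and may change from line to line. We measure optimality by
\[
\mathrm{res}^t:=\dist(0,\partial\Phi(z^t))+\sum_{i=1}^N
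\bigl(\|x_i^t-z^t\|+\|\lambda_i^t+\nabla f_i(z^t)\|\bigr).
\]

\begin{proposition}[\textbf{Bounds for all iterates of an epoch}]\label{prop:all}
Suppose that Assumption~\ref{ass} holds. For $j\ge3$, let $c_j:=\E z^{X_0}$, where
$X_0$ attains the maximum in \eqref{Theta}. Then
\begin{equation}\label{all1}
\|z^t-c_j\|^2+P^t\le C\Delta_j,\qquad 0\le\Theta_j-\Phi(z^t)\le C\Delta_j
\qquad\text{for all }t\in B_j .
\end{equation}
For $j\ge4$, with $\varepsilon_j:=\sqrt{\Delta_j}+\sqrt{\Delta_{j-1}}$, we also
have
\begin{equation}\label{all2}
\|c_j-c_{j-1}\|\le C\varepsilon_j,\qquad
\|g^t\|+\mathrm{res}^t\le C\varepsilon_j\qquad\text{for all }t\in B_j .
\end{equation}
\end{proposition}

\begin{proof}
Fix $t\in B_j$ and put $d:=\|z^t-c_j\|$. Mix the law of $X_0$ with the point mass
at $t$, using the weights $1-\alpha$ and $\alpha$. The expression in \eqref{Theta}
becomes
\[
(1-\alpha)\Theta_j+\alpha\psi^t+\ell\alpha(1-\alpha)d^2,
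\]
and this is at most $\Theta_j$. Dividing by $\alpha$ and letting
$\alpha\downarrow0$, we obtain
\begin{equation}\label{upper}
\Phi(z^t)+5N\rho P^t+\ell d^2\le\Theta_j .
\end{equation}
For a bound in the other direction, we apply \eqref{weak} at $z^{X_0}$ and take
expectations. Since $\E\|z^t-z^{X_0}\|^2=d^2+v^2$ and $\mu\le\ell$, Young's
inequality gives
\[
\Phi(z^t)\ge\E\,\Phi(z^{X_0})-\frac1\ell\E\|g^{X_0}\|^2-\frac{3\ell}4(d^2+v^2).
\]
By \eqref{Pbound} and Lemma~\ref{lem:dec}, the quantities $\E P^{X_0}$, $v^2$ and
$\E\|g^{X_0}\|^2$ are at most $C\Delta_j$. Hence
\begin{equation}\label{lower}
\Phi(z^t)\ge\Theta_j-C\Delta_j-\frac{3\ell}4d^2 .
\end{equation}
Together, \eqref{upper} and \eqref{lower} give
$5N\rho P^t+\frac\ell4d^2\le C\Delta_j$, and \eqref{all1} follows.

Now let $j\ge4$, and let $Y'$ be the first position of the chain in $B_{j-1}$.
Stopping the sum in \eqref{mart} at $Y'$ shows that
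$c_j-\E z^{Y'}=\E\sum_{k:X_k\in B_j}r^{X_k}$. By Lemma~\ref{lem:chain}(i) and
\eqref{dec}, this vector has norm at most $C\sqrt{\Delta_j}$. By \eqref{all1} for
the epoch $B_{j-1}$, we have $\|\E z^{Y'}-c_{j-1}\|\le C\sqrt{\Delta_{j-1}}$. This
proves the first bound in \eqref{all2}. Consequently,
\begin{equation}\label{diam}
\|z^t-z^s\|+\sqrt{P^s}\le C\varepsilon_j\qquad
\text{for all }s,t\in B_{j-1}\cup B_j .
\end{equation}
For $t\in B_j$, the parents of $t$ lie in $B_{j-1}\cup B_j$, and
$\|u_i^t\|^2\le P^{b_i(t)}$. Hence $\|r^t\|^2$, $D^t$, $U^t$ and
$\|x_i^t-z^t\|^2$ are at most $C\varepsilon_j^2$. The second bound in \eqref{all2}
now follows from \eqref{sub} and \eqref{opt1}.
\end{proof}

Our first convergence theorem follows from these estimates.

\begin{theorem}[\textbf{Subsequential convergence under arbitrary delays}]
\label{thm:sub}
Suppose that Assumption~\ref{ass} holds. Then, for any initial data, the iterates
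of Algorithm~1 have the following properties.
\begin{itemize}
\item[\rm(i)] $\sum_{j\ge1}\max_{t\in B_j}(\mathrm{res}^t)^2<\infty$. In
particular, $\mathrm{res}^t\to0$.
\item[\rm(ii)] $\{\Phi(z^t)\}$ converges to a finite limit $\Phi^*$.
\item[\rm(iii)] Every cluster point $z^*$ of $\{z^t\}$ is a stationary point of
\eqref{prob} with $\Phi(z^*)=\Phi^*$. Along the corresponding subsequence,
$(x_i^t,\lambda_i^t)\to(z^*,-\nabla f_i(z^*))$.
\item[\rm(iv)] If $\Phi$ has bounded sublevel sets, then all iterates are bounded.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{dec} and \eqref{below}, the sequences $\{\Theta_{2j}\}$ and
$\{\Theta_{2j+1}\}$ are nonincreasing and bounded below. So they converge, and
$\sum_j\Delta_j<\infty$. Statement (i) then follows from \eqref{all2}.

Let $j\ge4$, $t\in B_j$ and $s\in B_{j-1}$. By \eqref{weak}, \eqref{all2},
\eqref{diam} and \eqref{all1},
\[
\Theta_{j-1}\ge\Phi(z^s)\ge\Phi(z^t)-C\varepsilon_j^2\ge\Theta_j-C\varepsilon_j^2 .
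\]
Letting $j\to\infty$ through even and through odd values shows that the two limits
are equal. Call their common value $\Phi^*$. Statement (ii) follows from
\eqref{all1}.

Suppose that $z^t\to z^*$ along a subsequence. Since $g^t\to0$, passing to the
limit in \eqref{weak} gives $\Phi(x)\ge\Phi^*-\frac\mu2\|x-z^*\|^2$ for all $x$. In
particular, $\Phi(z^*)\ge\Phi^*$, and the reverse inequality holds because $\Phi$
is closed. Thus \eqref{weak} holds at $z^*$ with $g=0$. Together with (i), this
proves (iii). Statement (iv) follows from (i) and (ii).
\end{proof}

We next turn to the whole sequence. The argument follows the scheme of
\cite{ABS,BST}, with epochs in place of iterations. The KL property is required of
$\Phi$ only, and not of the potential function.

\begin{theorem}[\textbf{Convergence of the whole sequence}]\label{thm:KL}
Suppose that Assumption~\ref{ass} holds, that $\Phi$ is a KL function, and that
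$\{z^t\}$ is bounded. Then $z^t$ converges to a stationary point $z^*$ of
\eqref{prob}, and $(x_i^t,\lambda_i^t)\to(z^*,-\nabla f_i(z^*))$ for all $i$. If
\eqref{KL} holds at $z^*$ with $\varphi(s)$ a multiple of $\sqrt s$, then
$\max_{t\in B_j}\|z^t-z^*\|$ tends to zero R-linearly in $j$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the set of cluster points of $\{z^t\}$. It is compact, and
$\dist(z^t,\Gamma)\to0$. By Theorem~\ref{thm:sub}(iii), Proposition~\ref{prop:uni}
applies to $\Gamma$ and gives a function $\varphi$. Put
$\theta_j:=\Theta_j-\Phi^*\ge0$ and $\chi(s):=2\varphi(s/2)+\sqrt s$. The function
$\chi$ is concave and increasing.

\emph{Step 1.} We show that, for all large $j$ with $\theta_j>0$,
\begin{equation}\label{KLpot}
C\varepsilon_j\,\chi'(\theta_j)\ge1 .
\end{equation}
Take any $t\in B_j$. If $\Phi(z^t)-\Phi^*\ge\theta_j/2$, then
Proposition~\ref{prop:uni}, the concavity of $\varphi$ and \eqref{all2} give
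\[
1\le\varphi'(\Phi(z^t)-\Phi^*)\|g^t\|\le C\varepsilon_j\,\varphi'(\theta_j/2).
\]
Otherwise \eqref{all1} gives
$\theta_j/2<\Theta_j-\Phi(z^t)\le C\varepsilon_j^2$, so that
$1\le C\varepsilon_j/(2\sqrt{\theta_j})$. Since
$\chi'(s)=\varphi'(s/2)+1/(2\sqrt s)$, both cases imply \eqref{KLpot}.

\emph{Step 2.} We have $\Delta_{j+2}=\theta_j-\theta_{j+2}$. By \eqref{KLpot} and
the concavity of $\chi$,
\[
\Delta_{j+2}\le C\varepsilon_j\bigl(\chi(\theta_j)-\chi(\theta_{j+2})\bigr)
\]
for all large $j$. This also holds if $\theta_j=0$, since both sides then vanish.
Taking square roots and using the arithmetic--geometric mean inequality, we obtain
\[
\sqrt{\Delta_{j+2}}\le\tfrac14\bigl(\sqrt{\Delta_j}+\sqrt{\Delta_{j-1}}\bigr)
+C\bigl(\chi(\theta_j)-\chi(\theta_{j+2})\bigr).
\]
Summation over $j$ shows that $\sum_j\sqrt{\Delta_j}<\infty$. By \eqref{all2},
$\{c_j\}$ converges to some point $z^*$, and by \eqref{all1},
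\begin{equation}\label{tail}
\max_{t\in B_j}\|z^t-z^*\|\le C\sum_{l\ge j}\varepsilon_l\to0 .
\end{equation}
The first assertion now follows from Theorem~\ref{thm:sub}(iii).

\emph{Step 3.} Suppose that $\varphi$ can be taken to be a multiple of $\sqrt s$,
and allow $C$ to depend on this multiple. Then \eqref{KLpot} gives
$\theta_j\le C\varepsilon_j^2$ for large $j$. With
$\Omega_j:=\theta_j+\theta_{j-1}$, we have $\Delta_j=\Omega_{j-1}-\Omega_j$, and
hence
\[
\Omega_j\le C(\Delta_j+\Delta_{j-1}+\Delta_{j-2})=C(\Omega_{j-3}-\Omega_j).
\]
So $\Omega_j$ and $\Delta_j$ decay geometrically, and \eqref{tail} gives the rate.
\end{proof}

For arbitrary initial data, $\Theta_1$ and $\Theta_2$ depend on the beginning of
the schedule. This dependence disappears if the initial multipliers satisfy
\eqref{opt1}, a choice that is also used in \cite{YPC} to bound the first value of
a potential function.

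\begin{proposition}[\textbf{Complexity bound}]\label{prop:init}
Suppose that Assumption~\ref{ass} holds, and that $x_i^0=z^0\in\dom h$ and
$\lambda_i^0=-\nabla f_i(z^0)$ for all $i$. Then $\Phi(z^t)\le\Phi(z^0)$ for all
$t$, and for every $J\ge1$,
\[
\min_{1\le t<t_{J+1}}\dist(0,\partial\Phi(z^t))^2
\le\frac{30(N\rho+\gamma)\,(\Phi(z^0)-\inf\Phi)}{J}.
\]
\end{proposition}

\begin{proof}
Shift all times by $3$. At the times $t=0,1,2,3$, let $A_t=[N]$, and let all
variables take their initial values. In the new numbering, $t_j=j$ for $j\le3$, and
the old epoch $B_j$ becomes $B_{j+3}$. The worker rule holds at every $t\ge1$. Only
the master's relation \eqref{opt2} may fail, and only at $t=1,2,3$.

At these three times, $r^t$, $D^t$, $U^t$ and $P^t$ vanish. Hence
$\Theta_1=\Theta_2=\Phi(z^0)$, and \eqref{one} holds trivially at $t=2,3$. The
proof of Lemma~\ref{lem:dec} therefore gives \eqref{dec} for $j\ge3$. It also gives
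\eqref{dec2}, with $g^{X_0}\in\partial\Phi(z^{X_0})$, for $j\ge4$. By
\eqref{below}, we get $\Phi(z^t)\le\Phi(z^0)$ for all $t$, and
\[
\sum_{j=4}^{J+3}\min_{t\in B_j}\dist(0,\partial\Phi(z^t))^2
\le15\rho M\sum_{j=4}^{J+3}\Delta_j\le30\rho M\,(\Phi(z^0)-\inf\Phi).
\]
The bound follows because $\rho M=N\rho+\gamma$.
\end{proof}

\section{Sharpness of the threshold}\label{sec:sharp}

In this section we show that the factor $M$ in (a3) is necessary. One slow worker
suffices. It stores one message at the master while it computes the next, so it
can keep two different values alive. The other workers have time to amplify each
of these values in turn.

\begin{theorem}[\textbf{Nonconvergence below the threshold}]\label{thm:low}
Let $N\ge6$, $0<\mu\le(N-1)L$ and $\gamma\ge0$, and suppose that
\[
0<\rho<\tfrac12\mu(M+1).
\]
For each of the rules \eqref{exact} and \eqref{lin}, there are an instance of
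\eqref{prob} with $n=1$, quadratic $f_i$ and $h=\delta_{[-1,1]}$, initial data with
$x_i^0=z^0$ and $\lambda_i^0=0$, and a periodic schedule with $|A_t|=1$, for which
the following holds. The sequence $\{z^t\}$ does not converge, it has cluster
points that are not stationary, and $\limsup_t|x_1^t-z^t|>1$.
\end{theorem}

\begin{proof}
\emph{Step 1. The instance.} Since $N\ge6$, we have
$\frac2{M+1}\le\frac2{N+1}<\frac{N-1}{3N-1}$. So we can choose $\theta$ with
\[
\frac2{M+1}<\theta<\min\Bigl\{\frac\mu\rho,\ \frac{N-1}{3N-1}\Bigr\}.
\]
Put $\omega:=\theta/(N-1)$. Then $\theta<1/3$, $\omega<1/(3N-1)$ and
$\rho\omega<L$. For rule \eqref{exact}, let $(c,z^0,\omega'):=(1,0,\omega)$. For
rule \eqref{lin}, let $(c,z^0,\omega'):=(2,-1,0)$. Define
\[
f_1(x):=c\rho x,\qquad
f_i(x):=-\frac{\rho\omega}2x^2-\frac{c\rho}{N-1}x\quad(i\ge2).
\]
Then $\Phi(x)=-\frac{\rho\theta}2x^2+\delta_{[-1,1]}(x)$ satisfies (a1), and its
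stationary points are $0$ and $\pm1$. All subproblems are strongly convex.

A \emph{round} consists of one report by each of the workers $2,\dots,N$, in this
order. The schedule repeats $K$ rounds followed by one report of worker $1$, where
$K$ is chosen below. Let $T_0:=0$, and let $T_k$ be the time of the $k$th report of
worker $1$. \emph{Phase $k$} is the time interval $[T_k,T_{k+1})$.

\emph{Step 2. The recursion.} After the first round, \eqref{opt1} holds for all
$i\ge2$. From then on, a report of a worker $i\ge2$ performs
\begin{equation}\label{fast}
x_i\leftarrow\frac{y_i-\omega'x_i}{1-\omega'},
\end{equation}
and every master update performs
\begin{equation}\label{zup}
z\leftarrow\Pi\Bigl(\frac{\alpha+(1+\omega)\sum_{i\ge2}x_i+(M-N)z}{M}\Bigr),
\qquad\alpha:=x_1+\frac{\lambda_1}\rho+c,
\end{equation}
where $\Pi$ is the projection onto $[-1,1]$. The first round gives $|x_i|\le1$ for
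$i\ge2$. Since $|z|,|y_i|\le1$ and $\omega'\le1/4$, the bound $|x_i|\le2$ holds at
all later times.

The number $\alpha$ has a constant value $\alpha_k$ in phase $k$. Under both rules,
the first report of worker $1$ is $(x_1,\lambda_1)=(-1,-c\rho)$, and each later
report is $(y_1,-c\rho)$. Hence
\begin{equation}\label{alpha}
\alpha_0=1,\qquad\alpha_1=-1,\qquad\alpha_{k+2}=z^{T_{k+1}}\quad(k\ge0).
\end{equation}

\emph{Step 3. One phase.} Since $\omega(3N-1)<1$, there is $\kappa$ with
$\frac1{1-2\omega}<\kappa<\frac N{(N-1)(1+\omega)}$. Then
\[
\beta:=\max\Bigl\{\frac{1+\omega'\kappa}{(1-\omega')\kappa},\
\frac{(N-1)(1+\omega)\kappa+M-N}{M}\Bigr\}<1 .
\]
Let $I:=[1-\theta,1]$ and $\sigma\in\{-1,1\}$, and suppose that
$\sigma\alpha_k\in I$. The state in which $z$ and all $x_i,y_i$ with $i\ge2$ equal
$\sigma$ is fixed by \eqref{fast} and \eqref{zup}. Indeed, at this state the
argument of $\Pi$ is $\sigma(M+\sigma\alpha_k-1+\theta)/M$, and
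$\sigma\alpha_k-1+\theta\ge0$. We measure the distance to this state by
\[
d:=\max_{i\ge2}\ \max\bigl\{|x_i-\sigma|/\kappa,\ |y_i-\sigma|,\ |z-\sigma|\bigr\}
\le3 .
\]
When a worker $i\ge2$ reports, the new values of $|x_i-\sigma|/\kappa$ and
$|z-\sigma|=|y_i-\sigma|$ are at most $\beta d$. So $d$ does not increase, and each
round reduces it by the factor $\beta$. At the end of the phase we thus have
$d\le3\beta^{K-1}$, where we have discarded the first round in the case $k=0$.

\emph{Step 4. The change of phase.} Suppose in addition that
$a:=-\sigma\alpha_{k+1}\in I$. If $d$ were zero, the update \eqref{zup} at time
$T_{k+1}$ would give
\[
\sigma z^{T_{k+1}}=1-\frac{1+a-\theta}M\in
I_0:=\Bigl[1-\frac{2-\theta}M,\ 1-\frac{2-2\theta}M\Bigr].
\]
The true value differs from this one by at most $3\beta^{K-1}$. The inequality
$\theta>2/(M+1)$ means that $(2-\theta)/M<\theta$, so
$I_0\subset(1-\theta,1)$. We choose $K$ so large that the closed
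$3\beta^{K-1}$-neighborhood $I_1$ of $I_0$ still lies in $(1-\theta,1)$. This
choice does not depend on $k$, and it gives $\sigma z^{T_{k+1}}\in I_1$.

By \eqref{alpha} and induction, $(-1)^k\alpha_k\in I$ and
$(-1)^kz^{T_{k+1}}\in I_1$ for all $k\ge0$. So $\{z^t\}$ has cluster points in
$I_1$ and in $-I_1$, and these are not stationary. Finally,
$x_1^{T_{k+1}}=\alpha_{k+1}$, whence
$|x_1^{T_{k+1}}-z^{T_{k+1}}|\ge2(1-\theta)>4/3$.
\end{proof}

To compare the two bounds, fix $N$, $L$, $\gamma$ and one of the two worker rules.
Call $\rho$ \emph{safe} if Algorithm~1 is well defined and $\mathrm{res}^t\to0$ for
every instance of \eqref{prob} with convex $h$, all initial data, and every
schedule satisfying (a2).

\begin{corollary}[\textbf{Order of the delay-free threshold}]\label{cor:order}
Let $N\ge6$, $L>0$ and $\gamma\ge0$. Under either rule, every
\[
\rho\ge120N^2L+11\sqrt{NL\gamma}
\]
is safe, and no
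\[
\rho<\max\Bigl\{\tfrac12(N^2-1)L,\ \sqrt{\tfrac12(N-1)L\gamma}\Bigr\}
\]
is safe. In particular, DAve-PG has vanishing residual on all these instances and
schedules if its step-size is at most $1/(120N^2L)$, and it can fail for each
step-size larger than $2/((N^2-1)L)$.
\end{corollary}

\begin{proof}
For convex $h$ we can take $\mu=NL$, and then $\ell\le\frac32NL$. The first
condition implies $\rho^2\ge120NL(N\rho+\gamma)$, so Theorem~\ref{thm:sub} applies.
The second implies $2\rho^2<(N-1)L\bigl((N+1)\rho+\gamma\bigr)$, so
Theorem~\ref{thm:low} applies with $\mu=(N-1)L$.
\end{proof}

\begin{remark}[\textbf{Comparison with the bounded-delay condition}]
Theorem~\ref{thm:low} does not contradict \eqref{chang}, because its delay is
finite but is chosen after $\rho$ and $\gamma$. The dependence on $\mu$ is also of
the right order whenever $\sqrt NL\le\mu\le(N-1)L$. In this range $\rho\ge160M\mu$
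is sufficient, while $\rho\ge\frac12(M+1)\mu$ is necessary.
\end{remark}

Synchronous nonconvex ADMM can handle regularizers that are not weakly convex
\cite{LP,YPC}. The following example shows that, at least for $\gamma=0$, this is
no longer true in the presence of delays.

\begin{example}
Let $N=3$, $n=1$, $\gamma=0$, $f_i=0$ and $h=\delta_{\{-1,1\}}$, and let $\rho>0$
be arbitrary. The workers use rule \eqref{exact} and report in the cyclic order
$1,2,3,1,\dots$. With $m_i:=x_i+\lambda_i/\rho$, the master sets
$z=\operatorname{sign}(m_1+m_2+m_3)$. A report sets $m_i=y_i-\lambda_i/\rho$ and
then $\lambda_i=0$. Let $\{\zeta_t\}_{t\in\mathbb Z}$ repeat the pattern
$1,1,-1,-1$. Choose $\lambda_i^0$ so that the first report of worker $i$ gives
$m_i=\zeta_{i-3}$, and then choose $x_i^0$ so that $m_i=\zeta_{i-6}$ initially.
Since $\zeta_{t-3}+\zeta_{t-5}=0$, induction gives
\[
z^t=\operatorname{sign}(\zeta_{t-3}+\zeta_{t-4}+\zeta_{t-5})=\zeta_t
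\qquad\text{for all }t\ge1 .
\]
So the iterates cycle, and the constraint residual does not tend to zero.
\end{example}

\section{Concluding remarks}\label{sec6}\label{sec:end}

We have shown that the asynchronous ADMM and DAve-PG converge on nonconvex
composite problems under arbitrary delays, with fixed parameters that do not depend
on the schedule. For convex regularizers, the penalty parameter that this requires
has order $N^2L+\sqrt{NL\gamma}$, compared with order $L$ for the synchronous
method.

Some questions remain. The numerical constants in Corollary~\ref{cor:order} do not
match, and we have not determined the exact threshold. When $\mu<\sqrt NL$, and in
particular for convex $\Phi$, condition (a3) with $\gamma=0$ asks for $\rho$ of
order $N^{3/2}L$, and we do not claim that this is necessary. Finally, our proof
uses the unit dual step-size in \eqref{exact}. It would be of interest to know
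whether the threshold has the same order for other dual step-sizes.

\end{document}
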